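\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand*{\e}{{\mathrm e}}
\renewcommand*{\d}{{\mathrm d}}
\newcommand*{\R}{{\mathbb R}}
\newcommand*{\N}{{\mathbb N}}
\newcommand*{\cM}{{\mathcal M}}
\newcommand*{\cG}{{\mathcal G}}
\newcommand*{\cF}{{\mathcal F}}
\newcommand*{\id}{{\mathrm{id}}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Vortex blobs as approximate Euler flows]
{Vortex blobs as approximate Euler flows:\\
a short proof of the Oliver--Shkoller theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oliver and Shkoller proved that the planar Euler-$\alpha$ equations are
globally well-posed for measure-valued vorticity, and that the
associated vortex blob method converges to Euler flows with bounded
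vorticity. We give short, self-contained proofs of both theorems.
Writing the kernels as superpositions of Gaussian vortices reduces the
kernel estimates to one computation. The blob flow is then the solution
of a single ordinary differential equation in a Banach space. It
converges because it solves the Lagrangian Euler equation up to a small
residual, so no intermediate solution is needed.
\end{abstract}

\maketitle

\section{Introduction}

One system of equations describes both a planar inviscid fluid of second
grade and Chorin's vortex blob method \cite{C} with a Bessel function as
the blob. This is the Euler-$\alpha$ system, whose vorticity form is
\begin{equation} \label{e.pde}
  \partial_t q + u \cdot \nabla q = 0 \,, \qquad
  u = K^\alpha * q \,, \qquad q(0) = q_0 \,.
\end{equation}
Here $K^\alpha = (1-\alpha^2\Delta)^{-1} K$, and
$K(x) = x^\perp/(2\pi|x|^2)$ is the Biot--Savart kernel. For $\alpha=0$
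we recover the Euler equations. If $q$ is carried along by the flow
$\eta_t$ of $u$, then
\begin{equation} \label{e.ode}
  \dot\eta_t = F^\alpha_{q_0}(\eta_t) \,, \quad \eta_0 = \id \,,
  \quad \text{where} \quad
  F^\alpha_q(\eta)(x)
  = \int K^\alpha \bigl( \eta(x) - \eta(y) \bigr) \, \d q(y) \,.
\end{equation}
When $q_0$ is a finite combination of Dirac masses, this is the blob
method.

Oliver and Shkoller \cite{OS} showed that \eqref{e.pde} is globally
well-posed for $\alpha>0$ and every finite measure $q_0$, and that the
blob flows converge to the Euler flow. Their proof rests on three
separate kernel estimates, obtained from near and far field
decompositions and Bessel function asymptotics. Existence comes from an
iteration in the style of \cite{K,MP}, which constructs an area
preserving flow at every stage. Convergence passes through an
intermediate solution and takes two stability arguments, one in $\alpha$
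and one in the data.

Several later papers are close to ours. Gotoda \cite{G} extends
well-posedness, and the limit $\alpha \to 0$ for fixed bounded data, to
general blobs. Inversi and Stefani \cite{IS} treat systems of nonnegative
measures with Osgood kernels. They obtain existence by compactness from
the Lipschitz theory, and refer to Ambrosio and Bernard \cite{AB} for the
fact that weak solutions are carried by their flow. Drivas and La
\cite{DL} study \eqref{e.ode} with $\alpha=0$ as an Osgood equation on
the area preserving homeomorphisms, a point of view that we share. The
stability estimates of \cite{IS,DL} measure the data in norm, so they do
not cover the approximation of a function by Dirac masses.

We simplify the argument in three places. First, $K$ and $K^\alpha$ are
superpositions of the same Gaussian vortices with different weights, and
one computation replaces Lemmas~3--5 of \cite{OS}. Second, for $\alpha>0$
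the right side of \eqref{e.ode} is log-Lipschitz on a whole Banach space
of maps. We solve the equation there, with no constraint to maintain.
Third, we insert the blob flow directly into the Euler equation and
estimate the residual. This removes the intermediate solution, and with
it the need to compare blob flows with different data.

We fix some notation. Let $\cM = C_0(\R^2)^*$ be the space of finite
signed Radon measures. Weak convergence means convergence against
$C_0(\R^2)$. Continuity of curves in $\cM$ is meant in this sense, as it
must be if a Dirac mass is to move. The image of $q$ under a map $\eta$
is written $\eta_\# q$. A \emph{weak solution} of \eqref{e.pde} is a
curve $q \in C(\R;\cM)$ starting at $q_0$ such that, with
$u_t = K^\alpha * q_t$,
\begin{equation} \label{e.weak}
  \int_\R \int_{\R^2}
  (\partial_t \phi + u \cdot \nabla \phi) \, \d q_t \, \d t = 0
  \qquad \text{for all } \phi \in C_c^\infty(\R^2 \times \R) \,.
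\end{equation}
Let $\cG$ be the group of area preserving homeomorphisms of $\R^2$. Let
$X = \id + C_b(\R^2,\R^2)$, identified with the Banach space
$C_b(\R^2,\R^2)$ under the supremum norm $\|\cdot\|$. Derivatives of
curves of maps are taken in $X$. The \emph{Euler flow} with vorticity
$\omega_0 \in L^1 \cap L^\infty$ is the family $\eta_t \in \cG$ that
satisfies \eqref{e.ode} at every $x$, with $\alpha=0$ and $q_0=\omega_0$
\cite{Y,MP}. We prove the following two results.

\begin{theorem} \label{t.well-posedness}
Let $\alpha>0$ and $q_0 \in \cM$. Then \eqref{e.pde} has exactly one weak
solution $q \in C(\R;\cM)$. Its velocity is divergence free and belongs
to $C(\R;C_b(\R^2,\R^2))$. Its flow $\eta^\alpha$ belongs to
$C^1(\R;\cG)$ and is the unique solution of \eqref{e.ode} in $X$.
Moreover $q_t = (\eta^\alpha_t)_\# q_0$, and the co-Adjoint and weak
co-adjoint actions are conserved.
\end{theorem}

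\begin{theorem} \label{t.convergence}
Let $\eta$ be the Euler flow with vorticity
$\omega_0 \in L^1(\R^2) \cap L^\infty(\R^2)$. Let
$q_0^n \rightharpoonup \omega_0$ in $\cM$ with
$\|q_0^n\|_{\cM} \to \|\omega_0\|_{L^1}$, and write $\eta^{\alpha,n}$ for
the flow of Theorem~\ref{t.well-posedness} with data $q_0^n$. Then there
are positive numbers $\beta_n \to 0$ such that, for every sequence
$\alpha_n \to 0$ with $\alpha_n \geq \beta_n$ and every $T>0$,
\begin{equation*}
  \lim_{n \to \infty} \sup_{t \in [0,T]} \sup_{x \in \R^2}
  \bigl| \eta^{\alpha_n,n}_t(x) - \eta_t(x) \bigr| = 0 \,.
\end{equation*}
\end{theorem}

\begin{remark}
These statements contain Theorems~1 and~2 of \cite{OS}. The uniqueness
argument there compares flow maps, while ours does not assume that the
solution is carried by a flow. Also, our $\alpha_n$ do not depend on $T$.
\end{remark}

\begin{remark}
The individual tools are classical. The heat kernel representation of
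Bessel potentials is in \cite{S}, and integrating over scales is a
continuous form of the Littlewood--Paley proof of log-Lipschitz bounds
\cite{BCD}. For the Lagrangian equation as a Banach space ODE, see
\cite{MB}. Lemma~\ref{l.osgood} is Osgood's theorem (see \cite{BCD}),
proved with Tonelli's delayed approximations. The conclusion of
Lemma~\ref{l.transport} is known \cite{BC,AB}. We obtain it by the usual
duality argument \cite[Section~8.1]{AGS}, on short time intervals as in
\cite{Y}. Uniformity of weak convergence on equicontinuous families goes
back to \cite{R}, and a version appears in \cite{OS}. In Eulerian
variables, blobs are treated as approximate Euler solutions in
\cite{DM,CCS}. Our contribution is the shorter route, in particular the
common kernel estimate and the one-step comparison in
Section~\ref{s.convergence}. All three lemmas are proved below.
\end{remark}

\section{Kernel estimates}

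Throughout, $c$ denotes an absolute constant. For $\alpha>0$, the Fourier
transform of $K^\alpha$ is $-i\xi^\perp$ times
\begin{equation*}
  \frac1{|\xi|^2 (1+\alpha^2|\xi|^2)}
  = \frac1{|\xi|^2} - \frac1{|\xi|^2+\alpha^{-2}}
  = \int_0^\infty \bigl( 1-\e^{-s/\alpha^2} \bigr) \,
    \e^{-s|\xi|^2} \, \d s \,.
\end{equation*}
The product is absolutely integrable, so we may invert the transform
under the integral sign. Since $\e^{-s|\xi|^2}$ is the transform of
$(4\pi s)^{-1} \e^{-|x|^2/4s}$, the substitution $s=r^2$ gives
\begin{equation} \label{e.scales}
  K^\alpha(x) = \int_0^\infty \frac{w_\alpha(r)}{r^2} \,
     k \Bigl( \frac xr \Bigr) \, \d r \,, \quad
  k(x) = \frac{x^\perp}{4\pi} \, \e^{-|x|^2/4} \,, \quad
  w_\alpha(r) = 1-\e^{-r^2/\alpha^2} .
\end{equation}
Direct integration shows that this also holds for $K^0=K$, with $w_0=1$.

Let $\alpha>0$. The weight
$w_\alpha(r)/r^2 \leq \min(\alpha^{-2},r^{-2})$ is integrable. Hence
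$K^\alpha$, like $k$, is continuous and divergence free and vanishes at
infinity. Moreover,
\begin{equation} \label{e.L1}
  \|K-K^\alpha\|_{L^1}
  \leq \|k\|_{L^1} \int_0^\infty \e^{-r^2/\alpha^2} \, \d r
  = c \, \alpha \,.
\end{equation}
The log-Lipschitz modulus is also an integral over scales:
\begin{equation*}
  \varphi(\rho) = \int_0^1 \min(1,\rho/r) \, \d r =
  \begin{cases}
    \rho \, (1-\ln\rho) & \text{for } \rho < 1 \,, \\
    1 & \text{for } \rho \geq 1 \,.
  \end{cases}
\end{equation*}
It is nondecreasing, and satisfies $\varphi(\rho) \geq \min(1,\rho)$ and
$\varphi(2\rho) \leq 2\varphi(\rho)$.

\begin{lemma} \label{l.kernel}
Let $q \in \cM$, and let $a,b \colon \R^2 \to \R^2$ be continuous with
$|a-b| \leq \rho$. Then
\begin{equation*}
  \int |K^\alpha \circ a| \, \d|q| \leq A \,, \qquad
  \int |K^\alpha \circ a - K^\alpha \circ b| \, \d|q|
  \leq A \, \varphi(\rho)
\end{equation*}
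in each of the following cases:
\begin{enumerate}
\item[(i)] $\alpha>0$, with $A = c \, (1+\alpha^{-2}) \, \|q\|_{\cM}$;
\item[(ii)] $\alpha=0$, $q \in L^1 \cap L^\infty$ and $a,b \in \cG$, with
  $A = c \, (\|q\|_{L^1} + \|q\|_{L^\infty})$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ is a large enough multiple of $\e^{-|x|}$, then $|k| \leq g$ and
\begin{equation*}
  |k(x)-k(x')| \leq \min(1,|x-x'|) \, \bigl( g(x)+g(x') \bigr) \,.
\end{equation*}
This is the triangle inequality if $|x-x'| \geq 1$, and the mean value
theorem otherwise. Set
\begin{equation*}
  m_a(r) = \frac{w_\alpha(r)}{r^2}
  \int g \Bigl( \frac{a(y)}r \Bigr) \, \d|q|(y) \,.
\end{equation*}
In both cases $m_a(r) \leq c \, r^{-2} \|q\|_{\cM}$. In case (i) we also
have $m_a(r) \leq c \, \alpha^{-2} \|q\|_{\cM}$. In case (ii) we also
have $m_a(r) \leq \|g\|_{L^1} \|q\|_{L^\infty}$, because $a$ preserves
area. Thus $m_a(r) \leq \frac14 A \min(1,r^{-2})$, and likewise for
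$m_b$. By \eqref{e.scales}, the first integral in the lemma is at most
$\int_0^\infty m_a \, \d r \leq A$, and the second is at most
\begin{equation*}
  \int_0^\infty \min(1,\rho/r) \, (m_a+m_b) \, \d r
  \leq \frac A2 \, \varphi(\rho)
     + \frac A2 \min(1,\rho) \int_1^\infty \frac{\d r}{r^2}
  \leq A \, \varphi(\rho) \,. \qedhere
\end{equation*}
\end{proof}

Take $a(y) = \eta(x)-\eta(y)$ and $b(y) = \zeta(x)-\zeta(y)$. We obtain
\begin{equation} \label{e.F}
  \|F^\alpha_q(\eta)\| \leq A \,, \qquad
  \|F^\alpha_q(\eta) - F^\alpha_q(\zeta)\|
  \leq 2A \, \varphi(\|\eta-\zeta\|)
\end{equation}
for all $\eta,\zeta \in X$ in case (i), and for all $\eta,\zeta \in \cG$
at finite distance in case (ii). The choice $a(y)=x-y$, $b(y)=x'-y$ shows
that $u = K^\alpha * q$ satisfies
\begin{equation} \label{e.u}
  |u(x)| \leq A \,, \qquad |u(x)-u(x')| \leq A \, \varphi(|x-x'|) \,.
\end{equation}
In particular, $F^\alpha_q(\eta) = (K^\alpha * \eta_\# q) \circ \eta$ is
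a continuous function of $x$. For $\alpha>0$, taking $q$ to be a Dirac
mass gives \eqref{e.u} for $K^\alpha$ itself.

\section{Well-posedness}

The next lemma contains the only nonlinear Gronwall argument in the
paper.

\begin{lemma} \label{l.osgood}
Let $D$ be a subset of a Banach space $E$. Let
$F \colon D \times [0,T] \to E$ be bounded and continuous, with
$\|F(\xi,t)-F(\zeta,t)\| \leq A \, \varphi(\|\xi-\zeta\|)$. Define the
residual of a $C^1$ curve $\xi$ in $D$ by
\begin{equation*}
  \res \xi = \int_0^T \|\dot\xi_t - F(\xi_t,t)\| \, \d t \,.
\end{equation*}
\begin{enumerate}
\item[(a)] If $\|\xi_0-\zeta_0\| + \res\xi + \res\zeta \leq \delta$, then
  $\|\xi_t-\zeta_t\| \leq \e \, \delta^{\exp(-AT)}$ on $[0,T]$, provided
  that this bound is at most $1$.
\item[(b)] If $D=E$, then $\dot\xi_t = F(\xi_t,t)$ has exactly one
  solution on $[0,T]$ for each initial value $\xi_0$.
\end{enumerate}
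\end{lemma}

\begin{proof}
(a) It suffices to treat $\delta>0$. The function
$R(t) = \delta + A \int_0^t \varphi(\|\xi_s-\zeta_s\|) \, \d s$ dominates
$\|\xi_t-\zeta_t\|$, so $\dot R \leq A \, \varphi(R)$. As long as
$R \leq 1$, this says that $\e^{At} (1-\ln R)$ is nondecreasing, whence
$R < \e \, \delta^{\exp(-AT)} \leq 1$. So $R$ never reaches $1$, and the
bound holds on $[0,T]$.

(b) Uniqueness follows from (a). For $h>0$, put $\xi^h_t = \xi_0$ for
$t \leq 0$, and define
\begin{equation*}
  \xi^h_t = \xi_0 + \int_0^t F(\xi^h_{s-h},s) \, \d s
\end{equation*}
successively on $[0,h]$, $[h,2h]$, and so on. Then
$\res \xi^h \leq AT \, \varphi(h \sup\|F\|)$. By (a), the curves $\xi^h$
are uniformly Cauchy as $h \to 0$, and their limit solves the integral
form of the equation.
\end{proof}

The lemma applies equally from any initial time and in either time
direction. Suppose that $u$ is a continuous vector field on
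$\R^2 \times \R$ that satisfies \eqref{e.u} uniformly on bounded time
intervals. Taking $E=\R^2$, we obtain its flow $\eta_{t,s}$ from time $s$
to time $t$. These maps are continuous by (a), and
$\eta_{t,s} \circ \eta_{s,\tau} = \eta_{t,\tau}$ by uniqueness. Hence
they are homeomorphisms. One further argument gives both area
preservation and the transport of vorticity.

\begin{lemma} \label{l.transport}
Let $u$ be as above. Let $\mu$ be a curve in $C(\R;\cM)$, or the constant
curve equal to Lebesgue measure. If \eqref{e.weak} holds with $\mu$ in
place of $q$, then $\mu_t = (\eta_{t,0})_\# \mu_0$ for all $t$.
\end{lemma}

\begin{proof}
We work in a bounded time interval. A curve in $C(\R;\cM)$ is norm
bounded there, by the uniform boundedness principle. Mollify $u$ in space
at scale $\varepsilon<1$. By \eqref{e.u},
\begin{equation*}
  |u^\varepsilon-u| \leq A \, \varphi(\varepsilon) \,, \qquad
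  |\nabla u^\varepsilon| \leq cA \, \varphi(\varepsilon)/\varepsilon
  = cA \ln(\e/\varepsilon) \,.
\end{equation*}
The flow $\eta^\varepsilon$ of $u^\varepsilon$ is $C^1$, and converges
uniformly to $\eta$ by Lemma~\ref{l.osgood}(a).

Fix $\psi \in C_c^\infty(\R^2)$ and $s<t$ with $cA(t-s) \leq \frac12$,
and set $\phi(x,\tau) = \psi(\eta^\varepsilon_{t,\tau}(x))$. This
function is constant along the trajectories of $u^\varepsilon$, so
$\partial_\tau \phi + u^\varepsilon \cdot \nabla\phi = 0$. For
$\tau \in [s,t]$ it is supported in a ball independent of $\varepsilon$,
and the linear Gronwall inequality gives
$|\nabla\phi| \leq (\e/\varepsilon)^{1/2} \|\nabla\psi\|$.

By density, \eqref{e.weak} holds for $C^1_c$ test functions. Test it with
$\phi$ times cut-offs in time that tend to the indicator of $[s,t]$.
Since $\mu$ is weakly continuous, we find
\begin{equation*}
  \int \psi \, \d\mu_t
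  - \int \psi \circ \eta^\varepsilon_{t,s} \, \d\mu_s
  = \int_s^t \!\! \int (u-u^\varepsilon) \cdot \nabla\phi
    \, \d\mu_\tau \, \d\tau
  = O \bigl( \varepsilon^{-1/2} \varphi(\varepsilon) \bigr) \,.
\end{equation*}
Letting $\varepsilon \to 0$ gives $\mu_t = (\eta_{t,s})_\# \mu_s$. The
claim follows by composing finitely many such steps or their inverses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.well-posedness}]
We show that \eqref{e.ode} has a unique solution and is equivalent to
\eqref{e.pde}. The co-adjoint actions are treated in
Section~\ref{s.coadjoint}.

\begin{step}
Construct a weak solution from \eqref{e.ode}.
\end{step}

By \eqref{e.F} and Lemma~\ref{l.osgood}(b), equation \eqref{e.ode} has a
unique solution $\eta \in C^1(\R;X)$. Put $q_t = (\eta_t)_\# q_0$, which
is weakly continuous by dominated convergence. The field
\begin{equation*}
  u_t(x) = (K^\alpha * q_t)(x)
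  = \int K^\alpha \bigl( x-\eta_t(y) \bigr) \, \d q_0(y)
\end{equation*}
is divergence free because $K^\alpha$ is. It is continuous in time, since
$\|u_t-u_s\| \leq A \, \varphi(\|\eta_t-\eta_s\|)$ by
Lemma~\ref{l.kernel}. Equation \eqref{e.ode} reads
$\dot\eta_t = u_t \circ \eta_t$, so the left side of \eqref{e.weak}
equals
\begin{equation*}
  \int_{\R^2} \int_\R \frac{\d}{\d t} \, \phi(\eta_t(y),t)
  \, \d t \, \d q_0(y) = 0 \,.
\end{equation*}

\begin{step}
Show that every weak solution has a flow in $\cG$ that solves
\eqref{e.ode}.
\end{step}

Let $q$ be any weak solution. Its norm is locally bounded in time, so
$u = K^\alpha * q$ satisfies \eqref{e.u} uniformly on bounded time
intervals. Since $K^\alpha$ vanishes at infinity, $u$ is continuous in
$t$ for each $x$, and hence jointly continuous. Let $\zeta_t$ be its flow
from time $0$. As $u$ is divergence free, Lemma~\ref{l.transport} applies
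to Lebesgue measure as well as to $q$. Therefore $\zeta_t \in \cG$ and
$q_t = (\zeta_t)_\# q_0$, so that
\begin{equation*}
  \zeta_t(x) = x + \int_0^t F^\alpha_{q_0}(\zeta_s)(x) \, \d s \,.
\end{equation*}
By \eqref{e.F}, $\zeta$ is a Lipschitz curve in $X$ and the integrand is
norm continuous in $s$. So $\zeta$ is a $C^1$ solution of \eqref{e.ode}
in $X$, and $\zeta=\eta$. This proves that $q$ is unique and that
$\eta_t \in \cG$.
\end{proof}

\section{The co-adjoint action} \label{s.coadjoint}

In the terminology of \cite{OS}, the co-Adjoint action of $\eta \in \cG$
on $q \in \cM$ is
$\operatorname{Ad}^*_\eta q = q \circ \eta = (\eta^{-1})_\# q$. The weak
co-adjoint action $\operatorname{w-ad}^*_u q$ is the distribution whose
value at $\phi$ is the left side of \eqref{e.weak}. What we have just
proved therefore reads
\begin{equation*}
  \operatorname{Ad}^*_{\eta^\alpha_t} q_t = q_0 \,, \qquad
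  \operatorname{w-ad}^*_u q = 0 \,.
\end{equation*}
These are the conservation laws in Theorem~\ref{t.well-posedness}. In
particular, $q_t$ stays on the orbit
$\{ q_0 \circ \eta : \eta \in \cG \}$.

\section{Convergence} \label{s.convergence}

Every blob flow lies in $\cG \cap X$. On this set the Euler vector field
$F^0_{\omega_0}$ satisfies \eqref{e.F}, with a constant $A$ that depends
only on $\omega_0$. As at the end of the proof of
Theorem~\ref{t.well-posedness}, \eqref{e.F} also shows that the Euler
flow is a $C^1$ curve in $\cG \cap X$, and its residual is zero. By
Lemma~\ref{l.osgood}(a), it remains to show that the blob flow has a
small residual in the Euler equation.

\begin{proof}[Proof of Theorem~\ref{t.convergence}]
\setcounter{step}{0}
For $\zeta = \eta^{\alpha,n}_t$ we have
$\dot\zeta(x) - F^0_{\omega_0}(\zeta)(x) = I_1 + I_2$, where
\begin{align*}
  I_1 & = \int (K^\alpha-K) \bigl( \zeta(x)-\zeta(y) \bigr) \,
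          \omega_0(y) \, \d y \,, \\
  I_2 & = \int K^\alpha \bigl( \zeta(x)-\zeta(y) \bigr) \,
          \d (q_0^n-\omega_0)(y) \,.
\end{align*}
Since $\zeta$ preserves area, \eqref{e.L1} gives
$|I_1| \leq c \, \alpha \, \|\omega_0\|_{L^\infty}$.

\begin{step}
Show that $I_2$ tends to zero when $\alpha$ is bounded below.
\end{step}

For $j \in \N$, set
\begin{gather*}
  \cF_j = \bigl\{
    K^\alpha \bigl( z - \eta^{\alpha,m}_t(\,\cdot\,) \bigr) :
    z \in \R^2, \ m \in \N, \ \alpha \geq 1/j, \ 0 \leq t \leq j
  \bigr\} \,, \\
  \varepsilon_{j,n} = \sup_{f \in \cF_j}
    \Bigl| \int f \, \d(q_0^n-\omega_0) \Bigr| \,.
\end{gather*}
The norms $\|q_0^m\|_{\cM}$ are bounded and are preserved by the flows.
So all kernels and velocities involved satisfy \eqref{e.u} with one
constant $A_j$. By Lemma~\ref{l.osgood}(a) with $E=\R^2$, the maps
$\eta^{\alpha,m}_t$ involved are equicontinuous. Hence $\cF_j$ is
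equicontinuous and bounded by $A_j$.

Let $\theta \in C_c(\R^2)$ with $0 \leq \theta \leq 1$. By the
Arzel\`a--Ascoli theorem, $\theta\cF_j$ is precompact in $C_0$. The
bounded, weakly null sequence $q_0^n-\omega_0$ therefore tends to zero
uniformly on $\theta\cF_j$. For the remainder, weak lower semicontinuity
of the norm gives
\begin{equation*}
  \limsup_{n \to \infty} \int (1-\theta) \, \d|q_0^n|
  = \|\omega_0\|_{L^1} - \liminf_{n \to \infty} \|\theta q_0^n\|_{\cM}
  \leq \int (1-\theta) \, |\omega_0| \, \d y \,.
\end{equation*}
Thus $\limsup_n \varepsilon_{j,n} \leq
2A_j \int (1-\theta) \, |\omega_0| \, \d y$. Letting $\theta \uparrow 1$,
we conclude that $\varepsilon_{j,n} \to 0$ as $n \to \infty$ for each
$j$.

\begin{step}
Choose the blob size.
\end{step}

Pick $n_1<n_2<\cdots$ such that $\varepsilon_{j,n} \leq 1/j$ for all
$n \geq n_j$. Set $\beta_n = 1/j$ for $n_j \leq n < n_{j+1}$, and
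$\beta_n=1$ for $n<n_1$. Let $\alpha_n \geq \beta_n$ tend to zero, and
fix $T>0$. For large $n$ the corresponding $j$ exceeds $T$, so
$|I_2| \leq \varepsilon_{j,n} \leq \alpha_n$ for $\alpha=\alpha_n$, all
$x$, and all $t \in [0,T]$. Hence
$\res \eta^{\alpha_n,n} \leq CT\alpha_n$ with
$C = 1 + c \, \|\omega_0\|_{L^\infty}$. For large $n$,
Lemma~\ref{l.osgood}(a) with $D = \cG \cap X$ and $F = F^0_{\omega_0}$
now yields
\begin{equation*}
  \sup_{t \in [0,T]} \| \eta^{\alpha_n,n}_t - \eta_t \|
  \leq \e \, (CT\alpha_n)^{\exp(-2AT)} \longrightarrow 0 \,. \qedhere
\end{equation*}
\end{proof}

\end{document}
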